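\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\Modd}{{\cal M}_{g,{\rm odd}}}
\newcommand{\PH}{\mathbb{P}{\cal H}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{On the class $\kappa_1$ on strata of the spin moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting the zeros of sections divides the moduli space of odd spin curves
of genus $g\geq 3$ into $g-1$ strata. A theorem of Hamenst\"adt asserts that
$\kappa_1$ vanishes on each of them. We give a short proof for $g\leq 5$, and
for all $g$ away from a subvariety of codimension three. In full generality the
assertion is false, and we give an elementary counterexample for every
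$g\geq 11$. Using different strata, we prove for all $g$ its stated consequence:
there is an explicit stratification into $g-1$ strata of codimensions
$0,\dots,g-2$ none of which contains a complete subvariety.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 3$. The \emph{moduli space} ${\cal M}_g$ of smooth complex curves of
genus $g$ is a quasi-projective orbifold of dimension $3g-3$ which is neither
affine nor complete. Diaz \cite{D84} showed that its complete subvarieties have
dimension at most $g-2$. A positive answer to the following question of
Looijenga would explain this bound.

\begin{question}
Can ${\cal M}_g$ be stratified by $g-1$ affine subvarieties?
\end{question}

This is so for $g\leq 5$ \cite{FL08}; see \cite[Section 6.2]{CY26} for a recent
survey. Here a \emph{stratification} is a partition into non-empty locally
closed subvarieties ${\cal D}_1,{\cal D}_2,\dots$ such that each union
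$\cup_{i\geq j}{\cal D}_i$ is closed. From now on, complete subvarieties are
understood to have positive dimension.

Hamenst\"adt \cite{H20} proposed a candidate on the \emph{spin moduli space}
$\Modd$. This finite cover of ${\cal M}_g$ parameterizes curves $X$ with a
square root $L$ of the canonical bundle for which $h^0(L)$ is odd. Let $n(X,L)$
be the smallest number of distinct zeros of a non-zero section of $L$, and put
\[{\cal D}_j=\{(X,L)\mid n(X,L)=g-j\}\qquad (1\leq j\leq g-1).\]
In \cite{H20} the same sets are described through the squares of the sections,
which are abelian differentials with zeros of even order. The main result of
that article, its Theorem 2, is the following assertion about the first
\emph{Mumford Morita Miller class} $\kappa_1\in H^2({\cal M}_g,\mathbb{Q})$.

\begin{itemize}
\item[$(*)$] \emph{The sets ${\cal D}_j$ stratify $\Modd$, the codimension of
${\cal D}_j$ is $j-1$, and $\kappa_1\vert{\cal D}_j=0$. In particular,
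${\cal D}_j$ contains no complete subvariety.}
\end{itemize}

No proof of $(*)$ in all genera is possible, as we shall see. We begin with what
is true. Let ${\cal M}^\circ\subset\Modd$ be the open set where $h^0(L)=1$, and
let ${\cal D}_j^\circ={\cal D}_j\cap{\cal M}^\circ$. The complement of
${\cal M}^\circ$ is empty for $g\leq 4$ and has codimension three for $g\geq 5$
\cite{TiB87}.

\begin{theo}\label{vanishing}
For every $g\geq 3$, the sets ${\cal D}_j^\circ$ stratify ${\cal M}^\circ$.
The stratum ${\cal D}_j^\circ$ has pure codimension $j-1$, the class $\kappa_1$
vanishes on it, and it contains no complete subvariety. If $j\leq 2$ or
$g\leq 5$, then ${\cal D}_j$ itself has these three properties. In particular,
$(*)$ holds for $g\leq 5$.
\end{theo}

The proof compares two formulas. Let $\eta$ be the Chern class of the line
spanned by the square of the section of $L$. Then $\kappa_1=-24\eta$ on
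${\cal M}^\circ$, whereas $\kappa_1$ is a \emph{positive} multiple of $\eta$
wherever the number of zeros is constant. No information on the boundary of a
stratum is needed.

The second formula is due to Chen \cite{Ch19}. The first expresses the classical
fact that the gradient of an odd theta function is a modular form of weight
$1/2$; compare the divisor class computations in \cite{FV14,Ba15}. The idea of
playing two such relations against each other is also Chen's. In \cite{Ch24} he
applies it to the nonvarying strata of differentials, among them seven odd
strata of genus at most five, and finds the second relation case by case. Here
one relation serves for all $g$ and $j$.

The restriction to ${\cal M}^\circ$ cannot be dropped.

\begin{theo}\label{counter}
For every $g\geq 11$ we have $\kappa_1\vert{\cal D}_{g-1}\neq 0$. Thus $(*)$ is
false for these $g$.
\end{theo}

Our proof is a self-contained construction with double covers. The failure of
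$(*)$ can also be read off from work on Teichm\"uller curves, for $g=6$ from
\cite{CM12,Ch24} and for all $g\geq 6$ from Chen's recent preprint \cite{Ch26};
see Remark \ref{allgenera}. So the bound $g\leq 5$ in Theorem \ref{vanishing} is
optimal.

The abstract of \cite{H20} states the result without reference to $\kappa_1$.
In that form it holds in every genus, once the strata are changed.

\begin{theo}\label{complete}
For every $g\geq 3$ there is an explicit stratification
${\cal E}_1,\dots,{\cal E}_{g-1}$ of $\Modd$ such that ${\cal E}_j$ has pure
codimension $j-1$ and contains no complete subvariety.
\end{theo}

This statement, and the use of branch values in its proof, are in essence due to
Diaz \cite{D84} and Looijenga \cite{Lo95}. Their arguments have to control
limits of pencils. We avoid this step by twisting with a point of order two in
the Jacobian.

Two things are not settled here. For $g\geq 6$ we do not know whether $\Modd$
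has \emph{some other} stratification with $g-1$ strata on which $\kappa_1$
vanishes, and we do not claim this for the ${\cal E}_j$. Nor do we decide whether
all the ${\cal D}_j$ are free of complete subvarieties. For $j=g-1$ this is a case
of an open problem on projectivized strata of differentials \cite{Mu26}.

Section \ref{zeros} contains two lemmas on families of divisors. Theorems
\ref{vanishing}, \ref{counter} and \ref{complete} are proved in Sections
\ref{spin}, \ref{minimal} and \ref{nocomplete}, which do not depend on each
other. No result of \cite{H20} is used.

\section{The zero sets of families of differentials}\label{zeros}

In this section we fix conventions and recall how the zeros of a differential
determine $\kappa_1$.

Moduli spaces are treated as orbifolds, subvarieties are reduced, and cohomology
has rational coefficients. The vanishing of a class can therefore be tested on a
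finite unramified covering. We may also adjoin a square root of a line bundle,
since this only enlarges the isotropy groups and does not change the coarse
space.

Let $\pi:{\cal X}\to T$ be a family of smooth curves over a reduced, possibly
singular base. Write $\omega$ for its relative canonical bundle and
$K=c_1(\omega)$, so that $\kappa_\ell=\pi_*(K^{\ell+1})$. For a section $\sigma$
with image $S$ put $\psi=\sigma^*K$. Then $\sigma^*[S]=-\psi$, and
$\pi_*([S]\alpha)=\sigma^*\alpha$ for every class $\alpha$. We use the standard
fact that $\kappa_1$ has positive degree on every complete curve in ${\cal M}_g$,
being a positive multiple of the Weil Petersson K\"ahler class \cite{W86}.

\begin{lemma}\label{sections}
Let $T$ be connected and let $\Delta\subset{\cal X}$ be a relative effective
Cartier divisor which meets every fiber in exactly $n$ distinct points. After
passing to a finite unramified covering of $T$, we have
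$\Delta=\sum_{i=1}^nk_iS_i$ with disjoint sections $S_i$ and integers $k_i>0$.
\end{lemma}
\begin{proof}
Choose disjoint coordinate disks about the $n$ points in one fiber. Over a small
neighborhood in $T$, the part of $\Delta$ in the $i$-th disk is defined by a monic
polynomial in the coordinate $z$, of degree $k_i>0$ say. Each of these $n$
polynomials has a root, so each has only one root $a_i(t)$. The function $a_i$ is
holomorphic because $-k_ia_i$ is a coefficient, and as $T$ is reduced, the
polynomial equals $(z-a_i)^{k_i}$. The required covering is a component of the
space of labelings of the $n$ points.
\end{proof}

\begin{lemma}[Chen \cite{Ch19}]\label{chen}
Let $S_1,\dots,S_n$ be disjoint sections, let $r\geq 1$ and $k_i\neq -r$ be
integers, and suppose that
$\omega^{r}\cong\pi^*\tau\otimes{\cal O}(\sum_ik_iS_i)$ for a line bundle $\tau$
on $T$. Then $\eta=c_1(\tau)$ satisfies
\[\eta=(k_i+r)\psi_i,\qquad
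\kappa_1=\frac{1}{r}\sum_i\Bigl(\frac{k_i}{r}+\frac{k_i}{k_i+r}\Bigr)\eta.\]
\end{lemma}
\begin{proof}
We have $rK=\pi^*\eta+\sum_ik_i[S_i]$. Restriction to $S_i$ gives the first
formula. Multiplying by $K^\ell$ and pushing forward gives
\begin{equation}\label{recursion}
r\kappa_\ell=\kappa_{\ell-1}\eta+\sum_ik_i\psi_i^\ell .
\end{equation}
Now take $\ell=1$ and note that $\kappa_0=\sum_ik_i/r$.
\end{proof}

\begin{remark}
For $r=1$, induction on (\ref{recursion}) yields
$\kappa_\ell=\sum_i\sum_{s=0}^\ell k_i(k_i+1)^{-s}\eta^\ell$. This is the formula
of Chen which appears as Theorem 1 in \cite{H20}, with the sign convention
$(-1)^{\ell+1}\kappa_\ell$.
\end{remark}

\section{A stratification of the spin moduli space}\label{spin}

We turn to Theorem \ref{vanishing}. Its content is the following proposition.

\begin{proposition}\label{main}
The class $\kappa_1$ vanishes on ${\cal D}_j^\circ$.
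\end{proposition}
\begin{proof}
Let $\pi$ be the universal curve over ${\cal M}^\circ$ and let ${\cal L}$ be the
universal square root of $\omega$. Since $h^0=1$ on every fiber,
$N=\pi_*{\cal L}$ is a line bundle which commutes with base change. Serre duality
gives $R^1\pi_*{\cal L}=N^{-1}$. Put $\eta=c_1(N^2)$. By the Grothendieck Riemann
Roch theorem,
\begin{equation}\label{grr}
\eta=c_1(\pi_*{\cal L})-c_1(R^1\pi_*{\cal L})
=\Bigl(\frac18-\frac14+\frac1{12}\Bigr)\pi_*(K^2)=-\frac{\kappa_1}{24}.
\end{equation}

The evaluation map $\pi^*N\to{\cal L}$ is non-zero on every fiber. So its zeros
form a relative divisor $\Delta$, and
$\omega\cong\pi^*N^2\otimes{\cal O}(2\Delta)$. Over ${\cal D}_j^\circ$ this
divisor has exactly $g-j$ points in each fiber. On a finite unramified covering of
any connected component of ${\cal D}_j^\circ$, Lemmas \ref{sections} and
\ref{chen} with $r=1$ now give $\kappa_1=c\eta$ for a number $c>0$. Together with
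(\ref{grr}) this reads $(1+c/24)\kappa_1=0$.
\end{proof}

To count dimensions and to treat small genus we need some standard facts. Let
$\PH(k_1,\dots,k_n)$ be the space of abelian differentials up to scale whose zeros
have orders $k_1,\dots,k_n$. For the following see \cite{KZ03}. This space is
smooth of dimension $2g-2+n$. If all $k_i$ are even, then half the zero divisor
defines a spin structure, whose parity is locally constant. A zero can be broken
up into zeros of prescribed orders by an arbitrarily small deformation. The
differentials on hyperelliptic curves form a connected component of $\PH(2g-2)$.

We also use that ${\cal D}_{g-1}^\circ\neq\emptyset$. For $g=3$, take a plane
quartic with a hyperflex. For $g\geq 4$, Bullock \cite{Bu13} showed that the zero
$x$ of a general differential in the odd non-hyperelliptic component of
$\PH(2g-2)$ has the gap sequence $1,\dots,g-1,2g-1$, so that $h^0((g-1)x)=1$.

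\begin{proof}[Proof of Theorem \ref{vanishing}]
The triples $(X,L,D)$ for which $D\in\vert L\vert$ has at most $g-j$ distinct
points form a closed subvariety of the relative symmetric product over $\Modd$.
Its image $\cup_{i\geq j}{\cal D}_i$ is therefore closed.

Squaring the section identifies ${\cal D}_j^\circ$ with an open subset of the
union of the spaces $\PH(k_1,\dots,k_{g-j})$ with all $k_i$ even. Hence
${\cal D}_j^\circ$ has pure dimension $3g-3-(j-1)$. It is non-empty, as one sees
by breaking up the zero at a point of ${\cal D}_{g-1}^\circ$. By Proposition
\ref{main} the class $\kappa_1$ vanishes on it. Any subvariety on which $\kappa_1$
vanishes contains no complete curve, and hence no complete subvariety.

Suppose now that $h^0(L)\geq 3$. The Wronskian of three independent sections is a
section of a line bundle of positive degree, so it has a zero. At this point some
non-zero section of $L$ vanishes to order at least three, whence
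$n(X,L)\leq g-3$. Thus ${\cal D}_j={\cal D}_j^\circ$ for $j\leq 2$.

By Clifford's theorem $h^0(L)\leq (g+1)/2$. So ${\cal M}^\circ=\Modd$ for
$g\leq 4$. For $g=5$, the complement ${\cal Y}$ of ${\cal M}^\circ$ consists of the
hyperelliptic curves with $L={\cal O}(4w)$, where $w$ is a Weierstrass point. Thus
${\cal D}_j={\cal D}_j^\circ$ for $j\leq 3$, and
${\cal D}_4={\cal D}_4^\circ\sqcup{\cal Y}$. These two pieces are the images of the
odd non-hyperelliptic and of the hyperelliptic part of $\PH(8)$. Both parts are
open and closed in $\PH(8)$, which is proper over ${\cal M}_5$, so both pieces are
closed. Finally, ${\cal Y}$ has codimension three, and $\kappa_1$ vanishes on the
hyperelliptic locus \cite{CH88}. Hence $\kappa_1\vert{\cal D}_4=0$.
\end{proof}

\section{On the cohomology of the smallest stratum}\label{minimal}

In this section we prove Theorem \ref{counter} by mapping a space of double covers
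to ${\cal D}_{g-1}$. Double covers with varying genus of the base are also used in
\cite[Section 3.4]{Ch26}, there to produce Teichm\"uller curves.

Let $g\geq 11$, put $m=\lfloor (g-1)/2\rfloor$, and choose $h\in\{3,4\}$ with
$h\equiv m$ mod $2$. Then $g\geq 3h$, because $h=3$ when $g=11$. For a pointed
curve $(Y,p)\in{\cal M}_{h,1}$ consider the line bundle
\[A={\cal O}((2g-3)p)\otimes K_Y^{-2}\]
of degree $d=2g-4h+1\geq 2h+1$. By Riemann Roch,
\begin{equation}\label{constant}
h^0(A(-F))=d-\deg F-h+1>0
\end{equation}
for every effective divisor $F$ of degree at most two.

Let ${\cal A}$ be the space of triples $(Y,p,B)$ with $B\in\vert A\vert$ and
$p\notin B$. By (\ref{constant}) it is the complement of a hyperplane subbundle in
a projective bundle over ${\cal M}_{h,1}$. Its fibers are affine spaces, so
$H^2({\cal A})=H^2({\cal M}_{h,1})$. Let ${\cal U}\subset{\cal A}$ be the open set
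where $B$ is reduced. It is non-empty since $A$ is very ample. Write $\psi$ for the
cotangent class at $p$.

\begin{lemma}\label{psi}
The class $\psi$ is non-zero in $H^2({\cal U})$.
\end{lemma}
\begin{proof}
Let $\kappa_1^Y$ be the class $\kappa_1$ of the family of curves $Y$. It is non-zero
on ${\cal M}_h$, which contains complete curves since $h\geq 3$ \cite{HM98}. As $\psi$
has non-zero degree on the fibers of ${\cal M}_{h,1}\to{\cal M}_h$, the classes
$\kappa_1^Y$ and $\psi$ are linearly independent on ${\cal M}_{h,1}$, and hence on
${\cal A}$.

By (\ref{constant}), the tuples $(Y,p,y,B)$ with $B\in\vert A\vert$ and $B\geq 2y$
form a projective bundle over the irreducible space of triples $(Y,p,y)$. The
complement ${\cal A}-{\cal U}$ is the image of an open subset of this bundle, so it
is irreducible. Therefore the kernel of $H^2({\cal A})\to H^2({\cal U})$ has
dimension at most one. It follows that $\kappa_1^Y$ and $\psi$ do not both vanish on
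${\cal U}$.

Pass to the finite unramified covering of ${\cal U}$ on which the points of $B$ are
labeled. On every fiber we have $2K_Y\sim(2g-3)p-B$, so in the family the two sides
differ by a line bundle from the base. Lemma \ref{chen} applies with $r=2$ and orders
$2g-3,-1,\dots,-1$. It shows that $\kappa_1^Y$ is a multiple of $\psi$ on ${\cal U}$.
Hence $\psi\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $(Y,p,B)\in{\cal U}$, the line bundle $R={\cal O}((g-1)p)\otimes K_Y^{-1}$
satisfies $R^2\cong{\cal O}(B+p)$. It defines a smooth connected double cover
$\rho:X\to Y$ branched along $B+p$. If $x$ is the point over $p$, then
\[K_X=\rho^*(K_Y\otimes R)={\cal O}((2g-2)x).\]
So $X$ has genus $g$, and $L={\cal O}((g-1)x)$ is a spin structure with $n(X,L)=1$.

We claim that $L$ is odd. Split the space $H^0(L)$ of functions with a pole of order
at most $g-1$ at $x$ into eigenspaces for the covering involution. The invariant part
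is $H^0(Y,mp)$. A pulled back differential has odd order at $x$, so the differential
with divisor $(2g-2)x$ is anti-invariant. Multiplication by it identifies the
anti-invariant part of $H^0(L)$ with the space of holomorphic differentials
$\rho^*\alpha$ such that $2\,{\rm ord}_p\,\alpha+1\geq g-1$. This space is
$H^0(Y,K_Y-mp)$. By Riemann Roch,
\[h^0(L)=h^0(mp)+h^0(K_Y-mp)\equiv m-h+1\equiv 1\mod 2.\]

After adjoining square roots of line bundles on ${\cal U}$, the pairs $(X,L)$ form a
family, and we obtain a morphism ${\cal U}\to{\cal D}_{g-1}$. Since $\rho$ is doubly
branched at $x$, the cotangent class at $x$ is $\psi/2$. Lemma \ref{chen}, with $r=1$
and a single zero of order $2g-2$, shows that the pull-back of $\kappa_1$ to ${\cal U}$
equals
\[\bigl((2g-1)^2-1\bigr)\frac{\psi}{2}=2g(g-1)\psi.\]
This is non-zero by Lemma \ref{psi}.
\end{proof}

\begin{remark}
Theorem \ref{counter} also contradicts Corollary 6.8 of \cite{H20}, which treats the
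smallest stratum. In \cite{H20} the class of a boundary component of a stratum is
computed in the union of the stratum with that one component. If there are several
components, this does not determine the class of each of them in the closure, as the
proof of the corollary requires.
\end{remark}

\begin{remark}\label{allgenera}
Chen \cite[Theorem 1.1 and Corollary 1.4]{Ch26} proves that $\eta$ is non-zero in the
rational Picard group of every non-hyperelliptic component of a projectivized stratum
of holomorphic differentials of genus $g\geq 6$. For the odd component of $\PH(10)$
this already follows from \cite[Proposition 7.4]{CM12} and \cite[Remark 3.1]{Ch24}.
Chen's deduction uses the irreducibility of the horizontal boundary divisor and degrees
on Teichm\"uller curves, so it applies equally in rational cohomology. By Lemma
\ref{chen}, his result extends Theorem \ref{counter} to all $g\geq 6$.
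\end{remark}

\section{Strata without complete subvarieties}\label{nocomplete}

It remains to prove Theorem \ref{complete}. We construct the strata in ${\cal M}_g$ and
then pull them back.

For $1\leq n\leq g-1$ let ${\cal V}_n$ be the space of curves $X$ with distinct points
$x,p_1,\dots,p_n$ and positive integers $k_1,\dots,k_n$ such that
\begin{equation}\label{torsion}
\sum_ik_i\leq g-1,\qquad \sum_ik_i(p_i-x)\text{ has order exactly two in }{\rm Jac}(X).
\end{equation}
Let ${\cal Z}_n\subset{\cal M}_g$ be the union of the images of
${\cal V}_1,\dots,{\cal V}_n$, and put ${\cal Z}_0=\emptyset$. We define ${\cal E}_j$ to
be the preimage in $\Modd$ of ${\cal Z}_{g-j}-{\cal Z}_{g-j-1}$.

\begin{lemma}\label{closed}
The sets ${\cal Z}_n$ are closed, the map ${\cal V}_n\to{\cal M}_g$ is proper over
${\cal M}_g-{\cal Z}_{n-1}$, and ${\cal Z}_{g-1}={\cal M}_g$.
\end{lemma}
\begin{proof}
The points of order exactly two form a closed subvariety of the universal Jacobian. So
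if the marked points are allowed to coincide, then (\ref{torsion}) defines a space which
is proper over ${\cal M}_g$. Given a tuple with a coincidence, merge equal points $p_i$
and discard those equal to $x$. At least one point survives, because the class in
(\ref{torsion}) is non-zero. Hence the curve lies in ${\cal Z}_{n-1}$. The first two
assertions follow by induction on $n$.

For any $X$ choose $\epsilon\in{\rm Jac}(X)$ of order two. The map
$x\mapsto\epsilon+(g-1)x$ from $X$ to ${\rm Pic}^{g-1}(X)$ is not constant, so its image
meets the ample divisor of effective classes. Thus $\epsilon=D-(g-1)x$ for some $x$ and
some effective divisor $D$ of degree $g-1$, and $X\in{\cal Z}_{g-1}$.
\end{proof}

\begin{lemma}\label{branch}
The space ${\cal V}_n$ has pure dimension $2g-2+n$ and contains no complete subvariety.
\end{lemma}
\begin{proof}
Locally, (\ref{torsion}) imposes $g$ equations on ${\cal M}_{g,n+1}$. So each component
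has dimension at least $2g-2+n$.

At a point of ${\cal V}_n$ there is a function $f$ with divisor $2\sum_ik_i(p_i-x)$,
unique up to scale. The differential $df/f$ has $n+1$ simple poles. Hence it has
$b=2g-1+n$ zeros $y_1,\dots,y_b$, counted with multiplicity, and $f(y_s)\in\mathbb{C}^*$.
The condition $\prod_sf(y_s)=1$ determines $f$ up to the group $\mu_b$ of $b$-th roots of
unity. The remaining coefficients of $\prod_s(t-f(y_s))$ therefore define a morphism
\[\beta:{\cal V}_n\to\mathbb{C}^{b-1}/\mu_b\]
to an affine variety of dimension $2g-2+n$.

The cover $f$ has degree at most $2g-2$ and is unramified outside $0,\infty$ and the values
$f(y_s)$. There are only finitely many covers of $\mathbb{P}^1$ of bounded degree which are
unramified outside a given finite set. As $f$ determines the point of ${\cal V}_n$ up to
labeling, $\beta$ has finite fibers. Both assertions follow.
\end{proof}

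\begin{proof}[Proof of Theorem \ref{complete}]
Let ${\cal W}={\cal Z}_n-{\cal Z}_{n-1}$. By Lemma \ref{closed}, its preimage in ${\cal V}_n$
is open and maps properly onto ${\cal W}$. By Lemma \ref{branch}, the preimage of a point or
of a complete subvariety of ${\cal W}$ is then finite. So the map is finite, ${\cal W}$
contains no complete subvariety, and ${\cal W}$ has pure dimension $2g-2+n$ if it is
non-empty.

To see that it is non-empty, let $x,p_1,\dots,p_n$ be distinct Weierstrass points on a
hyperelliptic curve $X$, and let all $k_i=1$. The canonical images of these points are
$n+1\leq g$ distinct points on a rational normal curve in $\mathbb{P}^{g-1}$, so they are
linearly independent. This has two consequences. First, $h^0(\sum_ip_i)=1$, so the
two-torsion class $\sum_i(p_i-x)$ is non-zero and we have a point of ${\cal V}_n$. Second, the
map $X^{n+1}\to{\rm Jac}(X)$ defined by $\sum_i(p_i-x)$ is an immersion at this point, which is
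thus isolated in its fiber over ${\cal M}_g$. Therefore
$\dim{\cal Z}_n\geq 2g-2+n>\dim{\cal Z}_{n-1}$.

For $n=g-j$ the codimension of ${\cal W}$ is $j-1$. All these properties pass to preimages
under the finite orbifold covering $\Modd\to{\cal M}_g$, and the theorem follows from Lemma
\ref{closed}.
\end{proof}

\end{document}
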